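# A Short Proof of Zero Dispersion for Quasi-Static Multiple-Antenna Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Durisi, Koch, and Polyanskiy proved that the maximal coding rate at blocklength $n$ over a quasi-static multiple-input multiple-output (MIMO) fading channel is within $\mathcal O(\log(n)/n)$ of the outage capacity, whichever terminals have channel state information (CSI). This paper gives a short, self-contained proof of their theorem in all four CSI cases, under weaker assumptions. Achievability and converse are reduced to the same event, which is a quadratic inequality in the amplitude of the fading. Solving the inequality shows that the noise only rescales the outage threshold, by a random factor whose bias and variance are $\mathcal O(1/n)$. A Taylor expansion in one variable completes the proof. No central-limit theorem is used.

## I. Introduction

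Suppose that a codeword is short compared to the coherence time of a fading channel, so that it sees a single random channel matrix. At block error probability $\epsilon$, the usual benchmark for such a *quasi-static* channel is the outage capacity $C_\epsilon$. This benchmark accounts for the randomness of the fading and ignores that of the noise. At finite blocklength $n$, the noise typically costs a rate of order $1/\sqrt n$ [2]. The main theorem of [1] states that, for sufficiently regular fading, this term is absent and the maximal coding rate satisfies

$$R^*(n,\epsilon)=C_\epsilon+\mathcal O\!\left(\frac{\log n}{n}\right).\tag{1}$$

In particular, the channel dispersion is zero.

*Previous results.* The expansion (1) was obtained for one transmit antenna in [3]; see also [4, Sec. 5.5]. The MIMO result consists of [1, Th. 3], with CSI at the transmitter (CSIT), and [1, Th. 9], without it. The converse proofs there condition on the fading and apply a Cramér–Esseen expansion. With CSIT, they go on to analyze the Karush–Kuhn–Tucker conditions of a nonconvex power-allocation problem. Without CSIT, they bound a density and its derivative through the coarea formula and Stokes' theorem. Achievability needs a separate analysis, which treats the eigenmodes one at a time.

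Related approximations with CSI at the receiver (CSIR) appear in [5], and the random-coding union bound is expanded in [6]. The recent extension to covert communication [7] follows the method of [1]. We know of no other proof of the two MIMO theorems.

*Contributions.* We prove both theorems (Theorems 3 and 6 below) without using any result of [1]. The moment condition in [1, Th. 3] is removed, and the smoothness and tail conditions in [1, Th. 9] are relaxed. The variants for one transmit antenna and for isotropic codewords [1, Ths. 10 and 11] follow as well. Our converse has a larger coefficient of $\log(n)/n$ than the proofs in [1], but the theorems do not specify this coefficient.

*Proof techniques.* We measure the distance from outage by the factor by which the fading amplitude can be reduced before outage occurs. This has three benefits.

1. One quadratic inequality in this factor controls both achievability and converse.
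2. All coefficients of the inequality are constant along each ray of fading matrices. Averaging over the fading is therefore a one-dimensional problem that needs only low-order moments of the noise.
3. Power adaptation is handled by the strong concavity of $\log\det$, with no case distinction on the active eigenmodes.

Several ingredients are borrowed. The decoder and the bound on its false-alarm probability are those of [1], and its statistic is also the empirical mutual information of [8]. The input-dependent Gaussian output laws in the converse come from [1], as does the cancellation of a centered perturbation by Taylor's theorem [1, Lem. 17]. The converse is a change of measure in the style of [9], [2], applied with Shtarkov's maximum-likelihood envelope [10]. Identity (16) is the minimum mean-square error completion of squares known from lattice decoding [11]. Deterministic signal-to-noise ratio thresholds are a familiar approximation for quasi-static error rates [12]; our threshold is random and gives rigorous bounds.

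*Notation.* We write $A^\dagger$ for the conjugate transpose, $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^\dagger B)$, and $\|A\|^2=\langle A,A\rangle$. The relation $A\succeq B$ means that $A-B$ is positive semidefinite. The cone $\{x\in\mathbb R^d:x_1\ge\dots\ge x_d\ge0\}$ is denoted by $\mathbb R^d_\ge$. Logarithms are natural.

## II. System Model

With $t$ transmit and $r$ receive antennas, the channel is

$$\mathbb Y=X\mathbb H+\mathbb W.\tag{2}$$

The input $X\in\mathbb C^{n\times t}$ satisfies $\|X\|^2\le n\rho$, where $\rho>0$. The fading matrix $\mathbb H\in\mathbb C^{t\times r}$ is independent of the noise $\mathbb W\in\mathbb C^{n\times r}$, whose entries are i.i.d. $\mathcal{CN}(0,1)$.

An $(n,M,\epsilon)_l$ code has $M$ messages. Each message is decoded incorrectly with probability at most $\epsilon$, the probability being taken over $\mathbb H$ and $\mathbb W$. The label $l\in\{\mathrm{no},\mathrm{tx},\mathrm{rx},\mathrm{rt}\}$ indicates whether $\mathbb H$ is known to neither terminal, to the encoder, to the decoder, or to both. The power constraint applies to every message and every fading realization. For $\epsilon\in(0,1)$, let $R_l^*(n,\epsilon)$ be the supremum of $(\log M)/n$ over these codes. Clearly, $R^*_{\rm no}\le R^*_{\rm tx}\le R^*_{\rm rt}$ and $R^*_{\rm no}\le R^*_{\rm rx}\le R^*_{\rm rt}$.

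## III. Asymptotic Results and Preview

Let $\mathcal U_t=\{Q\in\mathbb C^{t\times t}:Q\succeq0,\ \operatorname{tr}Q\le\rho\}$ and $Q_{\rm iso}=(\rho/t)I_t$. Define

$$C(Q,H)=\log\det(I_r+H^\dagger QH),\qquad C^*(H)=\max_{Q\in\mathcal U_t}C(Q,H).$$

The maximum is attained by water-filling [13]. We use only that this maximizer $Q$ is measurable in $H$, and that the eigenvalues of $H^\dagger QH$ are then determined by the singular values of $H$.

With $F_Q(R)=\Pr[C(Q,\mathbb H)<R]$, the outage probabilities are

$$F_{\rm tx}(R)=\Pr[C^*(\mathbb H)<R],\qquad F_{\rm no}(R)=\inf_{Q\in\mathcal U_t}F_Q(R),\qquad F_{\rm iso}(R)=F_{Q_{\rm iso}}(R).$$

The corresponding outage capacities are $C_\epsilon^l=\sup\{R:F_l(R)\le\epsilon\}$. We have

$$\log(1+\rho\|H\|^2/t)\le C(Q_{\rm iso},H)\le C^*(H)\le\rho\|H\|^2.\tag{3}$$

Hence $0<C_\epsilon^l<\infty$ whenever $\mathbb H\ne0$ almost surely, which holds in all our asymptotic results. If $F_l$ is continuous at $C_\epsilon^l$, then $F_l(C^l_\epsilon)=\epsilon$.

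We now introduce the quantity on which the proof rests. Fix $R>0$ and let

$$\mathcal S_R=\{\Sigma\succeq I_r:\log\det\Sigma=R\}.$$

Every $\Sigma\in\mathcal S_R$ satisfies $\Sigma\preceq e^RI_r$. For a nonzero $r\times r$ matrix $G\succeq0$, the *margin* $u(G)$ is the unique positive number for which

$$\Sigma(G)\triangleq I_r+G/u(G)^2\in\mathcal S_R.$$

Set $u(0)=0$ and $\Sigma(0)=e^{R/r}I_r$. Then, for all $G\succeq0$ and $s>0$,

$$u(s^2G)=s\,u(G),\qquad \Sigma(s^2G)=\Sigma(G),\qquad u(G)<1\iff\log\det(I_r+G)<R.\tag{4}$$

Thus outage is the event $u(\mathbb H^\dagger Q\mathbb H)<1$. Its finite-blocklength counterpart has conditional probability

$$p_n(G)\triangleq\Pr\big[\|(S+\mathbb W)\Sigma(G)^{-1/2}\|\le\|\mathbb W\|\big],\qquad S^\dagger S=nG.\tag{5}$$

By the unitary invariance of $\mathbb W$, this does not depend on the choice of $S\in\mathbb C^{n\times r}$, and it depends on $G$ only through its eigenvalues. Note that $p_n(0)=1$.

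Theorems 1 and 2 bound the error probability from above and from below by averages of $p_n$. Lemmas 4 and 5 show that the relevant averages are within $\mathcal O(1/n)$ of the outage probability.

## IV. CSI Available at the Transmitter

### A. Achievability

*1) Geometric intuition.* For $t=r=1$, the event in (5) is $\|\mathbb Y\|^2\le e^R\|\mathbb W\|^2$. When it occurs, the output lies in a ball that has room for only about $e^{nR}$ noise spheres. When it does not occur, the angle $\theta$ between the output and the line through the codeword satisfies $\sin^2\theta\le\|\mathbb W\|^2/\|\mathbb Y\|^2<e^{-R}$. An independent codeword is this close with probability about $e^{-nR}$. The same event therefore governs both directions, and this remains true for MIMO channels.

*2) The achievability bound.*

**Theorem 1.** *Let $Q(\cdot)$ be a measurable map from $\mathbb C^{t\times r}$ to $\mathcal U_t$. For all $R>0$, $n>t+r$, and $M\ge1$, there is a code with CSIT and without CSIR that has $M$ messages and maximal error probability at most*

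$$\mathbb E\big[p_n(\mathbb H^\dagger Q(\mathbb H)\mathbb H)\big]+4Mn^{rt}e^{-(n-t-r)R}.\tag{6}$$

*Its codewords satisfy $X^\dagger X=nQ(\mathbb H)$. If $Q(\cdot)$ is constant, the code uses no CSI.*

*Proof.* See Appendix I. ∎

### B. Converse

**Theorem 2.** *Consider an $(n,M,\epsilon)_{\rm rt}$ code with codewords $X_j(H)$, and let $Q_j(H)=X_j(H)^\dagger X_j(H)/n\in\mathcal U_t$. For every $R>0$,*

$$\epsilon\ge\frac1M\sum_{j=1}^M\mathbb E\big[p_n(\mathbb H^\dagger Q_j(\mathbb H)\mathbb H)\big]-\frac{e^r(1+2ne^R)^{r^2}e^{nR}}{M}.\tag{7}$$

*Proof.* See Appendix II. ∎

### C. Asymptotic Analysis

**Theorem 3.** *Assume the following.*

1. *The ordered nonzero eigenvalues of $\mathbb H^\dagger\mathbb H$, say $d\ge1$ in number, have a joint pdf $f_\Lambda$ that is continuously differentiable on $\mathbb R^d_\ge\setminus\{0\}$.*
2. *$F_{\rm tx}'(C_\epsilon^{\rm tx})>0$.*

*Then*

$$\big\{R^*_{\rm tx}(n,\epsilon),R^*_{\rm rt}(n,\epsilon)\big\}=C^{\rm tx}_\epsilon+\mathcal O\!\left(\frac{\log n}{n}\right).$$

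*Remark 1.* This contains [1, Th. 3], which also assumes $\mathbb E[\det(I_t+\rho\mathbb H\mathbb H^\dagger)]<\infty$. Continuous differentiability is meant up to the boundary of the cone. It has the same meaning in [1], where it is used to bound the pdf and its derivatives on bounded sets.

The proof uses two lemmas. Call a real random variable $T$ a *$\delta$-threshold* if

$$|\mathbb E[T-1]|\le\delta\quad\text{and}\quad\mathbb E[(T-1)^2]\le\delta.$$

The first lemma says that the noise replaces the number $1$ in (4) by an $\mathcal O(1/n)$-threshold, and that power adaptation cannot do better than another such threshold.

**Lemma 4.** *Let $\mathcal I\subset(0,\infty)$ be a compact interval. There is a constant $k$, depending only on $r$ and $\mathcal I$, with the following property. For all $R\in\mathcal I$, $n>r$, and $\Sigma\in\mathcal S_R$, there are $(k/n)$-thresholds $T_\Sigma$ and $T'_\Sigma$, whose laws depend on $\Sigma$ only through its eigenvalues, such that:*

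*(a) For every $G\succeq0$, we have $p_n(G)=\Pr[u(G)\le T_{\Sigma(G)}]$.*

*(b) If $G_*\neq0$ maximizes $u$ over a convex set $\mathcal G$ of positive semidefinite matrices, then $p_n(G)\ge\Pr[u(G_*)\le T'_{\Sigma(G_*)}]$ for every $G\in\mathcal G$.*

*Proof.* See Appendix III. ∎

The second lemma says that averaging over the fading removes the effect of the threshold.

**Lemma 5.** *Let $\boldsymbol V$ have pdf $f$ on a cone $\mathcal C\subseteq\mathbb R^d$, with $f$ continuously differentiable on $\mathcal C\setminus\{0\}$. Let $v:\mathcal C\to[0,\infty)$ be measurable, with $v(sx)=sv(x)$ for $s>0$ and $v(\boldsymbol V)>0$ almost surely. Assume that*

$$\|x\|^d\big(f(x)+\|x\|\,\|\nabla f(x)\|\big)\le b\quad\text{whenever}\quad \tfrac12\le v(x)\le\tfrac32.\tag{8}$$

*Suppose that, given $\boldsymbol V$, the random variable $T$ is a $\delta$-threshold whose law depends only on $\boldsymbol V/\|\boldsymbol V\|$. Then*

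$$\big|\Pr[v(\boldsymbol V)\le T]-\Pr[v(\boldsymbol V)<1]\big|\le\big(4+(2d+1)b\,\omega_d\big)\delta,$$

*where $\omega_d$ is the surface measure of the unit sphere in $\mathbb R^d$.*

*Proof.* See Appendix IV. ∎

*Proof of Theorem 3.* Write $C=C_\epsilon^{\rm tx}$, $F=F_{\rm tx}$, and $\mathcal I=[C/2,2C]$.

*Step 1: averaging over the fading.* Fix $R\in\mathcal I$. For $H\ne0$, let $v>0$ be the unique number with $C^*(H/v)=R$, and let $Q_*(H)$ be the water-filling matrix of $H/v$. Since $C(Q,H/v)\le R$ for all $Q\in\mathcal U_t$, with equality at $Q_*(H)$, the matrix $G_*=H^\dagger Q_*(H)H$ maximizes $u$ over the convex set $\{H^\dagger QH:Q\in\mathcal U_t\}$. Moreover, $u(G_*)=v$, and $v<1$ exactly when $C^*(H)<R$.

Let $x$ be the vector of ordered nonzero singular values of $H$. Then $v=v(x)$ satisfies $v(sx)=sv(x)$. The eigenvalues of $\Sigma(G_*)$ are determined by $x/v(x)$, and hence by $x/\|x\|$. Applying (3) to $H/v$ gives

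$$R/\rho\le\|x\|^2/v(x)^2\le t(e^R-1)/\rho.\tag{9}$$

So the set $\{1/2\le v\le3/2\}$ lies in a compact subset of $\mathbb R_\ge^d\setminus\{0\}$ that does not depend on $R\in\mathcal I$. The singular values of $\mathbb H$ have pdf $f_\Lambda(x_1^2,\dots,x_d^2)\prod_j2x_j$, which therefore satisfies (8) with a constant independent of $R$.

Apply Lemma 5 once to $T_{\Sigma(G_*)}$ and once to $T'_{\Sigma(G_*)}$. By Lemma 4, there is a constant $k_0$ such that, for all $R\in\mathcal I$ and $n>r$,

$$\mathbb E\big[p_n(\mathbb H^\dagger Q_*(\mathbb H)\mathbb H)\big]\le F(R)+k_0/n,\tag{10}$$

$$\mathbb E\big[p_n(\mathbb H^\dagger Q(\mathbb H)\mathbb H)\big]\ge F(R)-k_0/n\quad\text{for every }Q(\cdot).\tag{11}$$

*Step 2: from error probability to rate.* By Condition 2, $F(C)=\epsilon$, and there is an $\eta>0$ such that, for all small $\delta>0$,

$$F(C-\delta)\le\epsilon-\eta\delta,\qquad F(C+\delta)\ge\epsilon+\eta\delta.\tag{12}$$

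Let $R_\pm=C\pm(k_0+1)/(\eta n)$, with $n$ large.

At $R=R_-$, the right-hand side of (10) is at most $\epsilon-1/n$. By (6), an $(n,M,\epsilon)_{\rm tx}$ code exists with $M=\lfloor e^{(n-t-r)R_-}/(4n^{rt+1})\rfloor$.

At $R=R_+$, the right-hand side of (11) is at least $\epsilon+1/n$. By (7), every $(n,M,\epsilon)_{\rm rt}$ code has $M\le ne^r(1+2ne^{R_+})^{r^2}e^{nR_+}$.

Taking logarithms gives

$$nC-(rt+1)\log n-\mathcal O(1)\le nR^*_{\rm tx}\le nR^*_{\rm rt}\le nC+(r^2+1)\log n+\mathcal O(1).\tag{13}$$

This proves the theorem. ∎

## V. CSI Not Available at the Transmitter

### A. Achievability and Converse

No new bounds are needed. Theorem 1 with a constant $Q$ gives a code without CSI. Theorem 2 applies to codes with CSIR, for which each $Q_j$ is constant.

### B. Asymptotic Analysis

**Theorem 6.** *Assume the following.*

1. *$\mathbb H$ has a pdf $f_{\mathbb H}$ that is continuously differentiable away from the origin.*
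2. *For some constant $a$ and all $H\ne0$,*
$$f_{\mathbb H}(H)\le a\|H\|^{-2tr},\qquad\|\nabla f_{\mathbb H}(H)\|\le a\|H\|^{-2tr-1}.$$
3. *The outage probability satisfies*
$$\liminf_{\delta\to0}\frac{F_{\rm no}(C_\epsilon^{\rm no}+\delta)-F_{\rm no}(C_\epsilon^{\rm no})}{\delta}>0.$$

*Then*

$$\big\{R^*_{\rm no}(n,\epsilon),R^*_{\rm rx}(n,\epsilon)\big\}=C^{\rm no}_\epsilon+\mathcal O\!\left(\frac{\log n}{n}\right).$$

*Remark 2.* This contains [1, Th. 9]. There, $f_{\mathbb H}$ is smooth everywhere, and the two exponents are $-2tr-\lfloor(r+1)^2/2\rfloor-1$ and $-2tr-5$. Those decay bounds imply Condition 2 for $\|H\|\ge1$, and smoothness implies it for $\|H\|\le1$.

*Proof.* Write $C=C_\epsilon^{\rm no}$, and let $R\in[C/2,2C]$. For a nonzero $Q\in\mathcal U_t$, put $v(H)=u(H^\dagger QH)$. This function vanishes only on a proper subspace. By (4), $v(sH)=sv(H)$, and $\Sigma(H^\dagger QH)$ depends only on $H/\|H\|$. Condition 2 gives (8) with $d=2tr$ and $b=2a$. Lemmas 4(a) and 5 therefore yield

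$$\big|\mathbb E[p_n(\mathbb H^\dagger Q\mathbb H)]-F_Q(R)\big|\le k_1/n,\tag{14}$$

with $k_1$ independent of $Q$, $R$, and $n$. For $Q=0$, both terms on the left equal one.

Consequently, (11) holds with $F=F_{\rm no}$ and $k_0=k_1+1$ for every constant $Q$. So does (10), if $Q_*$ is a constant matrix with $F_{Q_*}(R)\le F_{\rm no}(R)+1/n$.

It remains to check (12). For $R>0$, each ray from the origin meets $\{H:C(Q,H)=R\}$ at most once, so this set has probability zero. By dominated convergence, $F_Q(R)$ is jointly continuous on $\mathcal U_t\times(0,\infty)$. Since $\mathcal U_t$ is compact, $F_{\rm no}$ is continuous on $(0,\infty)$. Hence $F_{\rm no}(C)=\epsilon$, and Condition 3 gives (12).

Step 2 of the proof of Theorem 3 now gives (13) with $R^*_{\rm no}$ and $R^*_{\rm rx}$ in place of $R^*_{\rm tx}$ and $R^*_{\rm rt}$. ∎

In two special cases, an assumption on the eigenvalues suffices.

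**Theorem 7.** *Assume Condition 1 of Theorem 3.*

*(a) If $t=1$ and $F_{\rm tx}'(C_\epsilon^{\rm tx})>0$, then (1) holds with $C_\epsilon=C_\epsilon^{\rm tx}=C_\epsilon^{\rm no}$ in all four CSI cases.*

*(b) If $F'_{\rm iso}(C_\epsilon^{\rm iso})>0$, then (1) holds with $C_\epsilon=C_\epsilon^{\rm iso}$ for codes whose codewords satisfy $X^\dagger X=nQ_{\rm iso}$, with or without CSIR.*

*Proof.* For (a), the water-filling matrix is the constant $\rho$, so the code in the proof of Theorem 3 uses no CSI. For (b), repeat that proof with $v=u(H^\dagger Q_{\rm iso}H)$ and with $Q_*=Q_j=Q_{\rm iso}$. The bound (9) still follows from (3), and Lemma 4(a) gives both (10) and (11). ∎

## VI. Conclusion

Up to a polynomial factor in the number of messages, coding over a quasi-static MIMO channel is governed by the event that the fading margin falls below a random threshold. The threshold has mean $1+\mathcal O(1/n)$ and variance $\mathcal O(1/n)$, so it changes the outage probability by only $\mathcal O(1/n)$. This accounts for zero dispersion in all four CSI cases.

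## Appendix I. Proof of Theorem 1 (Achievability Bound)

Assign to each message a matrix $\Phi\in\mathbb C^{n\times t}$ with orthonormal columns, and transmit $X=\sqrt n\,\Phi\,Q(H)^{1/2}$. Then $X^\dagger X=nQ(H)$, so the power constraint holds.

Let $\Pi$ be the orthogonal projector onto the orthogonal complement of the column space of $\mathbb Y$. It has rank $n-r$ almost surely. Say that $\Phi$ *passes* if

$$\det(\Phi^\dagger\Pi\Phi)<e^{-R}.\tag{15}$$

The decoder outputs the first message that passes, and an arbitrary message if there is none.

*1) The transmitted message.* Fix $\Phi$ and $H$. Let $G=H^\dagger Q(H)H$, $u=u(G)$, and $\Sigma=\Sigma(G)$. We claim that $\Phi$ passes whenever $\|\mathbb Y\Sigma^{-1/2}\|>\|\mathbb W\|$. It then fails with probability at most $p_n(G)$.

The claim is vacuous for $G=0$. Otherwise, put $X_0=u\sqrt n\,\Phi$ and $K=Q(H)^{1/2}H/u$. Then $\mathbb Y=X_0K+\mathbb W$ and $\Sigma=I_r+K^\dagger K$. The matrix $\tilde\Sigma=I_t+KK^\dagger$ also has determinant $e^R$. The square matrix

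$$\begin{pmatrix}K\Sigma^{-1/2}&\tilde\Sigma^{-1/2}\\ \Sigma^{-1/2}&-K^\dagger\tilde\Sigma^{-1/2}\end{pmatrix}$$

has orthonormal columns and is therefore unitary. Multiply $[X_0\ \ \mathbb W]$ by it on the right. Since $X_0-\mathbb WK^\dagger=X_0\tilde\Sigma-\mathbb YK^\dagger$, we obtain

$$\|X_0\|^2+\|\mathbb W\|^2=\|\mathbb Y\Sigma^{-1/2}\|^2+\|(X_0\tilde\Sigma-\mathbb YK^\dagger)\tilde\Sigma^{-1/2}\|^2.\tag{16}$$

As $\Pi\mathbb Y=0$, the last term is at least $\|\Pi X_0\tilde\Sigma^{1/2}\|^2$. Hence $\|\mathbb Y\Sigma^{-1/2}\|>\|\mathbb W\|$ implies $\|\Pi X_0\tilde\Sigma^{1/2}\|^2<\|X_0\|^2$, that is,

$$\operatorname{tr}\big(\tilde\Sigma^{1/2}\Phi^\dagger\Pi\Phi\,\tilde\Sigma^{1/2}\big)<t.$$

By the arithmetic–geometric mean inequality, the determinant of this $t\times t$ matrix is less than one. This is (15).

*2) An independent message.* Fix $\Pi$, and let $\mathbb Z$ be $n\times t$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Gram–Schmidt orthogonalization of $\mathbb Z$ produces a uniformly distributed $\Phi$ that is independent of $\mathbb Z^\dagger\mathbb Z$, and

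$$\det(\mathbb Z^\dagger\Pi\mathbb Z)=\det(\Phi^\dagger\Pi\Phi)\det(\mathbb Z^\dagger\mathbb Z).$$

Again by Gram–Schmidt, $\det(\mathbb Z^\dagger\mathbb Z)$ is a product of independent Gamma variables with shapes $n-j$, for $0\le j<t$. The same holds for $\det(\mathbb Z^\dagger\Pi\mathbb Z)$, with shapes $n-r-j$. Taking moments of order $-\alpha$, where $\alpha=n-t-r$, gives

$$\mathbb E\big[\det(\Phi^\dagger\Pi\Phi)^{-\alpha}\big]=\prod_{j=0}^{t-1}\frac{\Gamma(t-j)}{\Gamma(n-r-j)}\cdot\frac{\Gamma(n-j)}{\Gamma(t+r-j)}\le n^{rt}.$$

By Markov's inequality, $\Phi$ passes with probability at most $\beta\triangleq n^{rt}e^{-\alpha R}$.

*3) The code.* Draw $\Phi_1,\dots,\Phi_{2M}$ independently and uniformly. Let $e_j$ be the probability, given the codebook, that some other message passes when $j$ is sent. Then $\mathbb E[e_j]\le2M\beta$, so some codebook has $\sum_je_j\le4M^2\beta$. Keep its $M$ messages with the smallest $e_j$. Each of them has $e_j\le4M\beta$. Together with part 1, this proves (6). ∎

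## Appendix II. Proof of Theorem 2 (Converse Bound)

Define the envelope

$$g(Y)=\pi^{-nr}\max_{\Sigma\in\mathcal S_R}\exp\big(-\|Y\Sigma^{-1/2}\|^2\big).$$

Take a maximal family $\Sigma_1,\dots,\Sigma_N\in\mathcal S_R$ whose members are more than $1/n$ apart in spectral norm. Comparing volumes in the $r^2$-dimensional space of Hermitian matrices gives $N\le(1+2ne^R)^{r^2}$. Every $\Sigma\in\mathcal S_R$ satisfies $\Sigma\preceq\Sigma_i+I_r/n\preceq(1+1/n)\Sigma_i$ for some $i$. Therefore

$$\int g\le\sum_{i=1}^N\int\pi^{-nr}\exp\Big(-\frac{\|Y\Sigma_i^{-1/2}\|^2}{1+1/n}\Big)dY=N(1+1/n)^{nr}e^{nR}\le Ne^re^{nR}.\tag{17}$$

Now fix $H$. Let $\mathcal D_j$ be the decoding set of message $j$, and put $S_j=X_j(H)H$ and $G_j=S_j^\dagger S_j/n$. When $j$ is sent, the output has density $\pi^{-nr}\exp(-\|Y-S_j\|^2)$. This density is at most $g(Y)$ on the set where $\|Y\Sigma(G_j)^{-1/2}\|\le\|Y-S_j\|$. By (5), that set has probability $p_n(G_j)$. Hence

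$$\Pr[\mathbb Y\in\mathcal D_j\mid j,H]\le1-p_n(G_j)+\int_{\mathcal D_j}g.$$

The sets $\mathcal D_j$ are disjoint. Averaging over $j$ and $\mathbb H$ and using (17) gives (7). ∎

## Appendix III. Proof of Lemma 4 (The Random Threshold)

All constants in this appendix depend only on $r$ and $\mathcal I$. For $\Sigma\in\mathcal S_R$, let

$$\kappa=\operatorname{tr}(I_r-\Sigma^{-1}),\qquad B=\frac{I_r-\Sigma^{-1}}{\kappa},\qquad\sigma=\frac{\sqrt{\operatorname{tr}(\Sigma^{-1}-\Sigma^{-2})/2}}{\kappa}.$$

Both traces are positive on the compact set $\bigcup_{R\in\mathcal I}\mathcal S_R$. Thus $\sigma$ and $B$ are smooth near this set, and hence bounded and Lipschitz on it. Also, $B\succeq0$ and $\|B\|\le\operatorname{tr}B=1$.

For $\xi\ge-1$, we shall use

$$|\sqrt{1+\xi}-1|\le|\xi|,\qquad|\sqrt{1+\xi}-1-\xi/2|\le\xi^2/2.\tag{18}$$

The second bound follows from the first and the identity $\sqrt{1+\xi}=1+\xi/2-(\sqrt{1+\xi}-1)^2/2$.

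### A. Proof of part (a)

Let $u=u(G)$ and $\Sigma=\Sigma(G)$. Let $A$ be the $n\times r$ matrix whose first $r$ rows form $\sqrt n(\Sigma-I_r)^{1/2}$ and whose other rows vanish. We may take $S=uA$ in (5). Expanding the square gives

$$\|(uA+\mathbb W)\Sigma^{-1/2}\|^2-\|\mathbb W\|^2=n\kappa\,(u^2-2uL-U),$$

where

$$L=-\frac{\langle A\Sigma^{-1},\mathbb W\rangle}{n\kappa}\sim\mathcal N(0,\sigma^2/n),\qquad U=\frac{\langle B,\mathbb W^\dagger\mathbb W\rangle}{n}\ge0.$$

Since $u\ge0$, the event in (5) is $u\le T_\Sigma$, where

$$T_\Sigma\triangleq L+\sqrt{L^2+U}.\tag{19}$$

In an eigenbasis of $B$, the variable $U$ is a convex combination of independent averages of $n$ unit exponentials. So $\mathbb E[U]=1$ and $\operatorname{Var}U\le1/n$. It follows that $\xi=L^2+U-1$ has $\mathbb E[\xi]=\sigma^2/n$ and $\mathbb E[\xi^2]=\mathcal O(1/n)$. By (18), $T_\Sigma$ is an $\mathcal O(1/n)$-threshold. By unitary invariance, its law depends only on the eigenvalues of $\Sigma$.

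### B. Proof of part (b)

Fix $G\in\mathcal G$ and keep the notation above. A star marks the corresponding quantities for $G_*$. Let $\Delta=\|\Sigma-\Sigma_*\|$, which is bounded. We show that moving away from $G_*$ changes the threshold by at most a term linear in $\Delta$, while the margin drops by a term quadratic in $\Delta$.

*1) The threshold.* Let $\mathbb W_2$ consist of the last $n-r$ rows of $\mathbb W$. Put

$$D=\mathbb W_2^\dagger\mathbb W_2/n-I_r,\qquad Z=(L/\sigma,D),\qquad\nu=(\sigma,B/2).$$

Since $L$ involves only the first $r$ rows of $\mathbb W$, it is independent of $D$. So the law of $Z$ does not depend on $\Sigma$. Furthermore, $\mathbb E[Z]=(0,-(r/n)I_r)$. We also have $\mathbb E\|Z\|^4=\mathcal O(n^{-2})$, because each entry of $n(D-\mathbb E[D])$ is a sum of $n-r$ i.i.d. centered variables with finite fourth moment.

Now $U\ge1+\langle B,D\rangle\ge0$. By (19) and (18),

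$$T_\Sigma\ge L+\sqrt{1+\langle B,D\rangle}\ge1+\langle\nu,Z\rangle-\|Z\|^2.\tag{20}$$

*2) The margin.* Since $G_*$ maximizes $u$, it also maximizes $\log\det(I_r+G/u_*^2)$ over $\mathcal G$. Differentiating along the segment from $G_*$ to $G$ gives $\operatorname{tr}(\Sigma_*^{-1}G)\le\operatorname{tr}(\Sigma_*^{-1}G_*)$. As $G=u^2(\Sigma-I_r)$, this reads

$$u^2\big(\kappa_*+\operatorname{tr}(\Sigma_*^{-1}(\Sigma-\Sigma_*))\big)\le u_*^2\kappa_*.\tag{21}$$

Along the segment from $\Sigma_*$ to $\Sigma$, all eigenvalues lie in $[1,e^R]$. The second derivative of $\log\det$ along this segment is therefore at most $-e^{-2R}\Delta^2$. By Taylor's theorem,

$$0=\log\det\Sigma-\log\det\Sigma_*\le\operatorname{tr}(\Sigma_*^{-1}(\Sigma-\Sigma_*))-e^{-2R}\Delta^2/2.$$

Substitute this in (21). Since $\kappa_*\le r$ and $\Delta$ is bounded, there is a constant $c>0$ such that

$$u_*\ge(1+c\Delta^2)\,u.\tag{22}$$

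*3) Combining the bounds.* Suppose that $u>T_\Sigma$. Because $\nu$ is bounded and Lipschitz in $\Sigma$, (20) and (22) give, for some constant $c_1$,

$$\begin{aligned}u_*&>(1+c\Delta^2)\big(1+\langle\nu,Z\rangle-\|Z\|^2\big)\\&\ge1+\langle\nu_*,Z\rangle+c\Delta^2-c_1\Delta\|Z\|-c_1\|Z\|^2\\&\ge1+\langle\nu_*,Z\rangle-\Big(c_1+\frac{c_1^2}{4c}\Big)\|Z\|^2\triangleq T'_{\Sigma_*}.\end{aligned}$$

Hence $\Pr[u_*\le T'_{\Sigma_*}]\le\Pr[u\le T_\Sigma]=p_n(G)$.

The moments of $Z$ show that $T'_{\Sigma_*}$ is an $\mathcal O(1/n)$-threshold. Its law does not depend on $G$. It depends on $\Sigma_*$ only through the eigenvalues, because the law of $D$ is invariant under unitary conjugation. ∎

## Appendix IV. Proof of Lemma 5 (Averaging Along Rays)

For a unit vector $\theta\in\mathcal C$ with $v(\theta)>0$, define

$$\psi_\theta(z)=\int_0^{\max\{z,0\}/v(\theta)}f(s\theta)\,s^{d-1}\,ds.$$

Let $T_\theta$ have the conditional law of $T$ in direction $\theta$. Polar coordinates give

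$$\Pr[v(\boldsymbol V)\le T]=\int\mathbb E[\psi_\theta(T_\theta)]\,d\theta,\qquad\Pr[v(\boldsymbol V)<1]=\int\psi_\theta(1)\,d\theta,\qquad\int\psi_\theta(\infty)\,d\theta=1.$$

For $z>0$, the point $x=z\theta/v(\theta)$ has $v(x)=z$, and

$$z\psi_\theta'(z)=\|x\|^df(x),\qquad z^2\psi_\theta''(z)=\|x\|^d\big((d-1)f(x)+\langle x,\nabla f(x)\rangle\big).$$

By (8), $0\le\psi'_\theta(1)\le b$, and $|\psi_\theta''|\le4db$ on $[1/2,3/2]$. Consequently, for all real $z$,

$$|\psi_\theta(z)-\psi_\theta(1)-\psi_\theta'(1)(z-1)|\le\big(4\psi_\theta(\infty)+2db\big)(z-1)^2.$$

For $|z-1|\le1/2$, this is Taylor's theorem. For $|z-1|>1/2$, it holds because the left-hand side is at most $\psi_\theta(\infty)+b|z-1|$.

Substituting $z=T_\theta$ and taking expectations yields

$$|\mathbb E[\psi_\theta(T_\theta)]-\psi_\theta(1)|\le\big(4\psi_\theta(\infty)+(2d+1)b\big)\delta.$$

Integration over $\theta$ completes the proof. ∎
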